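# One inequality for the convergence of regularized Rényi divergence minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilmeau, Chouzenoux and Elvira proved convergence of exact and Monte Carlo Bregman proximal gradient methods for a regularized Rényi divergence over an exponential family. We derive all their convergence results from one Pythagorean inequality, evaluated at the current iterate and at the minimizer. The proof needs no Hessian of the Rényi divergence, Polyak–Łojasiewicz inequality, nonconvex subdifferential or supermartingale theorem. It also improves the sampling error from $N^{-1/2}$ to $N^{-1}$ and makes the nonconvex geometric rate explicit.

## 1. Known results and what is new

The main result of [1] is the convergence theory in its Propositions 13–17 (we use the arXiv text and numbering). For Rényi order $\alpha\in(0,1]$, it gives:

- descent and stationarity for the exact method;
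- geometric convergence when $\alpha=1$, or when the target is in the family and there is no regularizer;
- asymptotic stationarity for the biased Monte Carlo method, with a rate and almost sure convergence when $\alpha=1$.

Short proofs are known for two parts. Exact descent and the exact rate at $\alpha=1$ follow from relative smoothness and relative strong convexity [2–4]; see also [5]. The recent linear rates of [6] require a convex objective, which fails in general for $\alpha<1$.

Without a regularizer, monotonicity is proved in [7]. The paper [9] gives sufficient conditions for geometric convergence to a local minimizer, and almost sure convergence for a different, unbiased algorithm. The papers [10, 11] treat sample average approximation and stochastic natural gradient methods. My comparison with [9–11] rests on their abstracts. I know of no proof of the whole theory other than [1].

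The present proof replaces the following steps of [1].

| Task | In [1] | Here |
|---|---|---|
| Existence of iterates and minimizer | Two propositions, using external results on proximal maps | Lemma 1 |
| Descent | Rényi Hessian, relative smoothness, an imported descent lemma | Inequality (★) and Jensen |
| Stationarity | Sequential consistency, Fréchet and limiting subdifferentials | A limit in the subgradient inequality |
| Target in the family | Subsequential convergence, local expansions, a Polyak–Łojasiewicz inequality with remainder | (★) and one integral |
| Sampling error | Two further descent inequalities, Robbins–Siegmund | (★) on each sample path |

The ingredients are classical. Lemma 1 is the three-point inequality [12]. Lemma 2 is the Jensen bound of the EM algorithm, used for $\alpha$-divergences in [7] and related to mirror descent in [8]. Absorbing errors by Young's inequality is standard. Parts (a) and (b) below are thus streamlined standard arguments.

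The main simplification concerns the nonconvex rate and the stochastic results. We replace the tempered target by the member of the family with the same moments. In both cases with a geometric rate, a full exact step then moves straight towards the minimizer, so one contraction argument covers both, with or without noise.

This also strengthens [1]:

- The sampling error is $O(1/N)$, and $\sum\tau_k/N_k<\infty$ replaces $\sum N_k^{-1/2}<\infty$.
- Stationarity holds almost surely, with no continuity assumption on the regularizer.
- The nonconvex rate has explicit constants and extends to the Monte Carlo method.

A few statements in [1] have a reversed argument order or a wrong index. Section 5 shows that they are false as printed. We prove the forms that the proofs in [1] address.

## 2. Setting and theorem

Let $\Gamma$ take values in a finite-dimensional Euclidean space. Put
$$A(\theta)=\log\int e^{\langle\theta,\Gamma\rangle}d\nu,\qquad q_\theta=e^{\langle\theta,\Gamma\rangle-A(\theta)},\qquad \Theta=\operatorname{dom}A,\qquad U=\operatorname{int}\Theta .$$
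For $z\in\Theta$ and $x\in U$, write
$$D(z,x)=A(z)-A(x)-\langle\nabla A(x),z-x\rangle=\mathrm{KL}(q_x,q_z).$$
Fix a probability density $\pi$ with respect to $\nu$, and $\alpha\in(0,1]$. The objective on $\Theta$ is $F=f+r$, where
$$f(\theta)=\frac1{\alpha-1}\log\int\pi^\alpha q_\theta^{1-\alpha}d\nu\quad(\alpha<1),\qquad f(\theta)=\mathrm{KL}(\pi,q_\theta)\quad(\alpha=1).$$
Let $p_x$ be the probability density proportional to $\pi^\alpha q_x^{1-\alpha}$. We make the assumptions of [1].

- **(A1)** The family is minimal and steep, $U\neq\emptyset$, and $f$ is finite on $U$.
- **(A2)** For each $x\in U$ there is $\bar x\in U$ with $\nabla A(\bar x)=\int\Gamma p_x\,d\nu$.
- **(A3)** The function $r$ is convex, lower semicontinuous, bounded below, and finite somewhere in $U$.

Since $f\ge0$, we have $\inf F>-\infty$. A point $x\in U$ is *stationary* if $0\in\nabla f(x)+\partial r(x)$.

We use three textbook facts.

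1. A log-Laplace transform is convex and lower semicontinuous. It is smooth in the interior of its domain, where its gradient and Hessian are the mean and covariance of the tilted law [13, Chapters 1–2].
2. Under (A1), $\nabla^2A\succ0$ on $U$, $\partial A$ is empty outside $U$, and $\nabla A$ maps $U$ bijectively onto an open convex set [13; 14, Theorems 26.1 and 26.5].
3. Under (A3), $\partial(A+\tau r)=\partial A+\tau\partial r$ for $\tau>0$ [14, Theorem 23.8].

For $\alpha<1$,
$$f(x)=A(x)-\frac1{1-\alpha}\log\int e^{\langle x,(1-\alpha)\Gamma\rangle}\pi^\alpha d\nu .$$
For $\alpha=1$, $f(x)=A(x)-\langle x,\int\Gamma\pi\,d\nu\rangle+\text{const}$. By Fact 1, in both cases $f$ is $C^1$ on $U$ and $\nabla f(x)=\nabla A(x)-\nabla A(\bar x)$.

**The algorithm.** Fix $\theta_0\in U$ and steps $\tau_k\in(0,1]$. At step $k\ge1$, abbreviate $x=\theta_{k-1}$, $y=\theta_k$, $\tau=\tau_k$ and $e=e_k$. The step computes $a\in U$ and then $y$:
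$$\nabla A(a)=(1-\tau)\nabla A(x)+\tau\big(\nabla A(\bar x)+e\big),\qquad y=\arg\min\{D(\cdot,a)+\tau r\}.\tag{1}$$

The *exact method* (Algorithm 1 of [1]) has $e_k=0$. The first equation is then the Bregman gradient step $\nabla A(a)=\nabla A(x)-\tau\nabla f(x)$. The point $a$ exists by Fact 2, and $y$ exists by Lemma 1 below.

In the *Monte Carlo method* (Algorithm 2 of [1]), $e_k$ is the error of a self-normalized importance sampling estimate of $\int\Gamma p_x\,d\nu$ from $N_k$ samples. We allow arbitrary random errors with $\sigma_k^2:=\mathbb E|e_k|^2<\infty$.

**Confined runs.** Call a run *confined* if, almost surely, its iterates are defined and lie in a fixed compact set $C\subset U$. We assume this only where [1] does. Assumption 4 of [1] bounds the mean square error at $x$ by $E(x)/N_k$, with $E$ locally bounded. For a confined Monte Carlo run it gives
$$\sigma_k^2\le V/N_k,\qquad V=\sup\nolimits_CE<\infty.\tag{2}$$

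**The two cases with rates.**

- **Case I:** $\alpha=1$. Here $\theta_*$ is the minimizer of $F$, given by part (b).
- **Case II:** $\alpha<1$, $r=0$, and $\pi=q_{\theta_*}$ with $\theta_*\in U$. Here $p_x=q_{\alpha\theta_*+(1-\alpha)x}$, so (A2) is automatic and $\bar x=\alpha\theta_*+(1-\alpha)x$.

For a confined run, add $\theta_*$ to $C$ in these two cases. In every case replace $C$ by its convex hull, which is still a compact subset of $U$. Choose $0<\lambda<\Lambda$ with $\lambda I\preceq\nabla^2A\preceq\Lambda I$ on $C$, and put $\kappa=\Lambda/\lambda$.

**Theorem.** Assume (A1)–(A3). For the exact method, with no confinement assumption:

**(a)** $F(\theta_k)$ is nonincreasing and is finite for $k\ge1$. For every $j\ge0$,
$$\sum_{k\ge j}D(\theta_k,\theta_{k+1})\le F(\theta_j)-\inf F.$$
In particular, the first $K$ with $D(\theta_K,\theta_{K+1})\le\varepsilon$ is at most $(F(\theta_0)-\inf F)/\varepsilon$. If $F(\theta_{j+1})=F(\theta_j)$, then $\theta_j$ is stationary and $\theta_k=\theta_j$ for all $k\ge j$.

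**(b)** If $\alpha=1$, then $F$ has a unique minimizer $\theta_*$, which lies in $U$. For $k\ge1$,
$$D(\theta_*,\theta_k)+\tau_k\big(F(\theta_k)-F(\theta_*)\big)\le D(\theta_*,\theta_0)\prod_{j=1}^k(1-\tau_j).$$
If $\sum\tau_k=\infty$, then $\theta_k\to\theta_*$.

For every confined run, exact or noisy:

**(c)** If $\sum\tau_k\sigma_k^2<\infty$, then
$$\mathbb E\sum_{k\ge0}\big[D(\theta_k,\theta_{k+1})+D(\theta_{k+1},\theta_k)\big]<\infty.$$
If also $\inf\tau_k>0$, there are $\rho_k\in\nabla f(\theta_k)+\partial r(\theta_k)$, $k\ge1$, such that almost surely $\rho_k\to0$ and every limit point of $(\theta_k)$ is stationary.

**(d)** Let $c=1$ in Case I and $c=\alpha/\kappa$ in Case II. Put $P_{l,k}=\prod_{j=l+1}^k(1-c\tau_j)$. Then
$$\mathbb E\,D(\theta_*,\theta_k)\le P_{0,k}\,D(\theta_*,\theta_0)+\frac1{2\alpha\lambda}\sum_{l=1}^kP_{l,k}\,\tau_l\sigma_l^2 .$$
If $\sum\tau_k=\infty$ and $\sum\tau_k\sigma_k^2<\infty$, then $\theta_k\to\theta_*$ almost surely.

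**(e)** In Case II, an exact run satisfies
$$f(\theta_k)\le\kappa^2f(\theta_0)\prod_{j=1}^k(1-\alpha\tau_j/\kappa).$$

## 3. The inequality

For $z,z+v\in U$ and $s\in[0,1]$, differentiation in $s$ shows that
$$D(z,z+sv)=\int_0^s t\,\langle v,\nabla^2A(z+tv)v\rangle\,dt.\tag{3}$$
Thus $D(z,\cdot)$ increases strictly from $0$ along rays from $z$. Moreover,
$$\tfrac\lambda2|z-w|^2\le D(z,w)\le\tfrac\Lambda2|z-w|^2\qquad(z,w\in C).\tag{4}$$

**Lemma 1 (Pythagoras).** For $a\in U$ and $\tau>0$, the function $G=D(\cdot,a)+\tau r$ has a unique minimizer $y$. It is characterized by $y\in U$ and $\nabla A(a)-\nabla A(y)\in\tau\partial r(y)$. For all $z\in\Theta$,
$$G(z)-G(y)\ge D(z,y).$$

*Proof.* The convex function $D(\cdot,a)$, taken to be $+\infty$ outside $\Theta$, vanishes at $a$ and has a positive minimum on a small sphere about $a$. Hence it grows at least linearly. So $G$ is proper, lower semicontinuous and coercive, and it has a minimizer.

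By Facts 2 and 3, $y$ is a minimizer exactly when $y\in U$ and $\nabla A(a)-\nabla A(y)=\tau u$ with $u\in\partial r(y)$. Expanding $D$ then gives
$$G(z)-G(y)=D(z,y)+\tau\big[r(z)-r(y)-\langle u,z-y\rangle\big]\ge D(z,y).$$
This also proves uniqueness. ∎

Define $S(z)=D(z,\bar x)+r(z)$. By (1), the functions
$$D(z,a)\qquad\text{and}\qquad(1-\tau)D(z,x)+\tau D(z,\bar x)-\tau\langle e,z\rangle$$
both equal $A(z)-\langle\nabla A(a),z\rangle$ up to a constant. Apply Lemma 1 and discard the term $-(1-\tau)D(y,x)\le0$. For every $z\in\Theta$,
$$\boxed{D(z,y)\le(1-\tau)D(z,x)+\tau\big[S(z)-S(y)+\langle e,y-z\rangle\big].}\tag{★}$$

The characterization of $y$ in Lemma 1 can be written as
$$\rho_k:=\nabla f(y)-\nabla f(x)+\frac{\nabla A(x)-\nabla A(y)}\tau+e\ \in\ \nabla f(y)+\partial r(y).\tag{5}$$
In particular, when $e=0$, we have $y=x$ if and only if $x$ is stationary, whatever the step size.

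**Lemma 2 (Jensen).** For $x\in U$ and $z\in\Theta$,
$$f(z)-f(x)\le D(z,\bar x)-D(x,\bar x),$$
with equality when $\alpha=1$.

*Proof.* The right side is
$$A(z)-A(x)-\langle\nabla A(\bar x),z-x\rangle=\int p_x\log(q_x/q_z)\,d\nu.$$
If $\alpha=1$, then $p_x=\pi$ and this equals $f(z)-f(x)$. If $\alpha<1$, Jensen's inequality gives
$$f(z)-f(x)=-\frac1{1-\alpha}\log\int p_x\,(q_z/q_x)^{1-\alpha}d\nu\le\int p_x\log(q_x/q_z)\,d\nu.\qquad∎$$

## 4. Proof of the theorem

### 4.1. Take $z=x$: parts (a) and (c)

Inequality (★) and Lemma 2 give
$$\tau^{-1}D(x,y)\le F(x)-F(y)+\langle e,y-x\rangle.\tag{6}$$
Here $F(y)<\infty$ by Lemma 1. The inequality is trivial if $F(x)=\infty$.

**Proof of (a).** With $e=0$, (6) gives $D(x,y)\le F(x)-F(y)$. This proves monotonicity, and summing proves the stated bounds. If $F(y)=F(x)$, then $y=x$. By (5), $x$ is stationary and every later step fixes it. ∎

**Proof of (c).** In (6), use (4) and Young's inequality $\langle e,y-x\rangle\le\frac\lambda{4\tau}|y-x|^2+\frac\tau\lambda|e|^2$. Since $\tau\le1$, summing gives
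$$\frac\lambda4\sum_{k\ge2}|\theta_k-\theta_{k-1}|^2\le F(\theta_1)-\inf F+\frac1\lambda\sum_{k\ge2}\tau_k|e_k|^2.$$
We start at $\theta_1$ because $r(\theta_0)$ may be infinite. At the first step, (★) with a fixed $z\in U\cap\operatorname{dom}r$ gives $r(\theta_1)\le\text{const}\cdot(1+|e_1|)$. As $f$ is bounded on $C$, we get $\mathbb EF(\theta_1)<\infty$. Taking expectations and using (4) proves the first claim.

If $\inf\tau_k>0$, then almost surely both $\sum|e_k|^2$ and $\sum|\theta_k-\theta_{k-1}|^2$ are finite. The maps $\nabla f$ and $\nabla A$ are uniformly continuous on $C$, so (5) gives $\rho_k\to0$. It also gives
$$r(z)\ge r(\theta_k)+\langle\rho_k-\nabla f(\theta_k),z-\theta_k\rangle\qquad\text{for all }z.$$
Along a subsequence converging to $\theta$, lower semicontinuity of $r$ yields $-\nabla f(\theta)\in\partial r(\theta)$. ∎

### 4.2. Take $z=\theta_*$: parts (b), (d) and (e)

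**Proof of (b).** By Lemma 2, $F=S+\text{const}$. Lemma 1 with $a=\bar x$ and $\tau=1$ therefore gives a unique minimizer $\theta_*\in U$, and
$$S(z)-S(\theta_*)\ge D(z,\theta_*)\qquad(z\in\Theta).\tag{7}$$
With $e=0$, (★) reads
$$D(\theta_*,y)+\tau\big(F(y)-F(\theta_*)\big)\le(1-\tau)D(\theta_*,x).$$
Both terms on the left are nonnegative, so induction gives the bound.

If $\sum\tau_k=\infty$, then $D(\theta_*,\theta_k)\to0$. By (3), outside any small ball about $\theta_*$ the function $D(\theta_*,\cdot)$ is at least its positive minimum on the boundary sphere. Hence $\theta_k\to\theta_*$. ∎

**Proof of (d).** Put $v=x-\theta_*$ and $b=\theta_*+(1-\alpha)v\in C$. In both cases,
$$S(\theta_*)-S(y)\le D(\theta_*,b)-D(y,b).$$
In Case I this is (7), since $b=\theta_*$. In Case II it is an equality, since $b=\bar x$ and $r=0$.

By (4) and Young's inequality, $\langle e,y-b\rangle-D(y,b)\le|e|^2/(2\lambda)$. So (★) gives
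$$D(\theta_*,y)\le(1-\tau)D(\theta_*,x)+\tau\Big[D(\theta_*,b)+(1-\alpha)\langle e,v\rangle+\frac{|e|^2}{2\lambda}\Big].$$

In Case I the bracket equals $|e|^2/(2\lambda)$. In Case II, formula (3) over $t\in[1-\alpha,1]$ and Young's inequality give
$$D(\theta_*,b)\le D(\theta_*,x)-\frac{\alpha(2-\alpha)\lambda}2|v|^2,\qquad\langle e,v\rangle\le\frac{\alpha\lambda}2|v|^2+\frac{|e|^2}{2\alpha\lambda}.$$
Using (4) once more, the bracket is at most
$$D(\theta_*,x)-\frac{\alpha\lambda}2|v|^2+\frac{|e|^2}{2\alpha\lambda}\le\Big(1-\frac\alpha\kappa\Big)D(\theta_*,x)+\frac{|e|^2}{2\alpha\lambda}.$$

In both cases, therefore, $D(\theta_*,y)\le(1-c\tau)D(\theta_*,x)+\tau|e|^2/(2\alpha\lambda)$. By induction, almost surely,
$$D(\theta_*,\theta_k)\le P_{0,k}\,D(\theta_*,\theta_0)+\frac1{2\alpha\lambda}\sum_{l=1}^kP_{l,k}\,\tau_l|e_l|^2.\tag{8}$$
Taking expectations gives the bound.

Under the two series conditions, $\sum\tau_l|e_l|^2<\infty$ almost surely, and for each $l$ the factor $P_{l,k}\in[0,1]$ tends to $0$. By dominated convergence for series, the right side of (8) tends to $0$. Now (4) gives $\theta_k\to\theta_*$. ∎

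**Proof of (e).** For $x\in C$, the definition of $f$ gives
$$(1-\alpha)f(x)=\alpha A(\theta_*)+(1-\alpha)A(x)-A(\bar x)=\alpha D(\theta_*,\bar x)+(1-\alpha)D(x,\bar x).$$
Here $|\theta_*-\bar x|=(1-\alpha)|v|$ and $|x-\bar x|=\alpha|v|$, with $v=x-\theta_*$. By (4), $f(x)$ lies between $\frac{\alpha\lambda}2|v|^2$ and $\frac{\alpha\Lambda}2|v|^2$. Hence
$$\frac\alpha\kappa\,D(\theta_*,x)\le f(x)\le\alpha\kappa\,D(\theta_*,x).$$
Apply the upper bound at $\theta_k$, then (8) with all $e_l=0$, then the lower bound at $\theta_0$. ∎

This completes the proof.

## 5. Comparison with the statements of [1]

| Proposition of [1] | Follows from |
|---|---|
| 13(i)–(iv) | (a) |
| 13(v) | (c) with $\sigma_k=0$ |
| 14 | (b), using $\tau_k\ge\epsilon$ for the two rates |
| 15 | (d) and (e), with $M=\kappa^2$ and $\delta=1/\kappa$ in its bound $M(1-\alpha\delta\epsilon)^kf(\theta_0)$ |
| 16 | (c) and (2), since $\tau_k/N_k\le N_k^{-1/2}$ |
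| 17 | (d) and (2), with any positive $M\ge V/(2\lambda)$ |

Three corrections to the printed statements are necessary.

**The argument order in 13(iii).** The statement asserts $\sum\mathrm{KL}(q_{\theta_k},q_{\theta_{k+1}})<\infty$. Its proof, like our (a), bounds $\sum\mathrm{KL}(q_{\theta_{k+1}},q_{\theta_k})$. The printed order holds for confined runs, by (c). It also holds when $\limsup\tau_k<1$, by keeping the term discarded in (★). In general it is false.

Take $\nu=\delta_0+\text{Lebesgue}$ on $[0,\infty)$ and $\Gamma(t)=-t$. Then
$$\Theta=(0,\infty),\qquad A(\theta)=\log(1+1/\theta),\qquad A'(\theta)=-\frac1{\theta(\theta+1)}.$$
Let $\pi$ equal $1/2$ on $\{0\}\cup[1,2]$ and $0$ elsewhere. Take $\alpha=1/2$, $r=0$ and $\tau_k=1$. The family is minimal and steep, and $A'$ maps onto $(-\infty,0)$, so (A1)–(A3) hold. The exact iteration is
$$\frac1{\theta_{k+1}(\theta_{k+1}+1)}=\frac{\int_1^2te^{-\theta_kt/2}dt}{1+\int_1^2e^{-\theta_kt/2}dt}\le2e^{-\theta_k/2}.$$
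For $\theta\ge100$ we have $e^{\theta/2}/2\ge\theta^3(\theta^3+1)$. Starting from $\theta_0=100$, we get $\theta_{k+1}\ge\theta_k^3$ for all $k$. Therefore
$$\mathrm{KL}(q_{\theta_k},q_{\theta_{k+1}})=A(\theta_{k+1})-A(\theta_k)+\frac{\theta_{k+1}-\theta_k}{\theta_k(\theta_k+1)}\ge\theta_k-2\longrightarrow\infty.$$

**The index $k=0$.** Statements 13(v), 14(iii) and 16(ii) must be read for $k\ge1$. The assumptions allow $r(\theta_0)=\infty$, in which case $F(\theta_0)=\infty$ and $\partial r(\theta_0)=\emptyset$.

**The index in 17(i).** Its right side involves $k+1$ steps, so its left side should contain $\theta_{k+1}$, as its proof gives. To see that $\theta_k$ is impossible, take $\nu$ and $\pi$ uniform on $[0,1]$, $\Gamma(t)=t$, $r$ the convex indicator of $[-1,1]$, and $\tau_k=1$. The sampling assumption holds because $\Gamma$ is bounded and the weights are bounded above and below, locally uniformly in $\theta$.

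The printed bound would read $\mathbb E\,\mathrm{KL}(q_{\theta_k},\pi)\le M/\sqrt{N_{k+1}}$. For $k\ge1$ its left side is positive and depends only on $\theta_0$ and $N_1,\dots,N_k$. A sufficiently fast growing sequence $(N_k)$ violates it for every $M$.
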